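\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\p}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bP}{\boldsymbol{\mathcal{P}}}
\newcommand{\bS}{\boldsymbol{\mathcal{S}}}
\newcommand{\bmap}{\mathbf{m}_\infty}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\veps}{\varepsilon}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dghp}{\mathrm{d}^\star_{\mathrm{GHP}}}
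\newcommand{\dlghp}{\mathrm{d}_{\mathrm{LGHP}}}
\newcommand{\convdist}{\stackrel{\mathrm{d}}{\to}}
\newcommand{\convp}{\stackrel{\mathrm{p}}{\to}}

\begin{document}

\title[The Brownian plane with a baby universe: a short proof]{A Short Proof of Convergence to the Brownian Plane with Minimal Neck Baby Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brownian map, Brownian plane, quadrangulation, root block, condensation, size-biasing, local Gromov-Hausdorff-Prokhorov topology.}
\subjclass[2020]{60C05, 05C10}

\begin{abstract}
Wen showed that a uniform rooted quadrangulation with $n$ vertices, conditioned on its root block having $r(n)$ vertices, converges after rescaling to a Brownian map glued to a Brownian plane, provided that $(\ln n)^{25}<r(n)=o(n)$. We give a short proof. We mark one pendant submap with probability proportional to its mass, compare the others with independent Boltzmann quadrangulations, and apply the law of large numbers. The proof works whenever $r(n)\to\infty$ and $r(n)=o(n)$.
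\end{abstract}

\maketitle

\section{Introduction}

Large uniform quadrangulations have two basic scaling limits. On the scale of their diameter they converge to the Brownian map, by the theorem of Le Gall \cite{LG} and Miermont \cite{Mi}. On smaller scales that still tend to infinity they converge to the Brownian plane of Curien and Le Gall \cite{CLG}. Addario-Berry and Wen \cite{ABW} extended the first result to $2$-connected quadrangulations.

Wen \cite{W} found a model in which both limits appear at once. Condition a quadrangulation with $n$ vertices to have a root block that is large, but much smaller than $n$. Then the block becomes a Brownian map, one submap hanging from it becomes a Brownian plane, and the two meet at a single point. Following the physics terminology of Jain and Mathur \cite{JM}, she called the limit the \emph{Brownian plane with minimal neck baby universe}, or \emph{minbus}.

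We give a shorter and more elementary proof of her theorem. It starts from the same known scaling limits, and replaces the estimates of \cite[Sections 2--6]{W} by one comparison inequality and one spanning tree argument. It also removes her assumption that the block has more than $(\ln n)^{25}$ vertices.

\subsection{Terminologies}

Maps are planar and may have multiple edges. For a map $G$, let $v(G)$ and $e(G)$ be its sets of vertices and edges, $d_G$ its graph distance, and $\mu_G$ the counting measure on $v(G)$. A map is \emph{rooted} if it has a distinguished oriented edge, whose tail is the \emph{root vertex}. Let $\cQ_n$ be the set of rooted quadrangulations with $n$ vertices, where the single edge counts as the only element of $\cQ_2$. Let $\cR_n\subset\cQ_n$ consist of the $2$-connected ones. For $n\ge3$, an element of $\cQ_n$ has $2n-4$ edges.

Let $Q\in\cQ_n$, and consider the maximal $2$-connected submap containing the root edge. Its faces have degree $2$ or $4$. Collapsing its facial $2$-cycles into edges gives the \emph{root block} $R(Q)$. We set
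\[
\cQ_{n,r}=\{Q\in\cQ_n:|v(R(Q))|=r\},
\]
and only consider $4\le r<n$. Each collapsed face then contains one \emph{pendant submap} of $Q$, which shares exactly one vertex with $R(Q)$. Let $L(Q)$ be the pendant submap with the most vertices, ties being broken by any fixed rule, and let $\rho_Q$ be the vertex it shares with $R(Q)$. Deleting the other vertices of $L(Q)$ from $Q$ leaves a map $R^+(Q)$.

We write $G\in_u\mathcal G$ when $G$ is a uniform element of $\mathcal G$. The arrows $\convdist$ and $\convp$ denote convergence in distribution and in probability. Unspecified limits are taken as $n\to\infty$.

\subsection{Convergence in the Local GHP Topology}

A \emph{space} $\bX=(X,d,x,\mu)$ is a metric space with compact closed balls, a base point $x$, and a Borel measure $\mu$ that is finite on balls. Let $\bB_t(\bX)$ be the closed ball of radius $t$ about $x$, with the restricted metric and measure. For compact spaces, the pointed Gromov-Hausdorff-Prokhorov (GHP) distance $\dghp(\bX,\bX')$ is the infimum of those $\veps$ for which $X$ and $X'$ embed isometrically in one metric space so that the Hausdorff distance of the sets, the Prokhorov distance of the measures, and the distance of the base points are all less than $\veps$. As in \cite{W}, the \emph{local GHP topology} is given by
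\[
\dlghp(\bX,\bX')=\sum_{t=1}^\infty2^{-t}\min\left\{1,\dghp(\bB_t(\bX),\bB_t(\bX'))\right\}.
\]
We identify a map with its vertex set. One may instead fill in the edges with unit intervals, as in \cite{W}. Once distances are divided by $k$, this moves each ball by at most $1/k$ for $\dghp$, so the choice does not affect our results.

Let $\bX\vee\bY$ be the space obtained by gluing $\bX$ and $\bY$ at their base points. It is based at the gluing point and carries the sum of the two measures. Let $\bmap$ be the Brownian map, based at a point sampled from its volume measure, and let $\bP$ be an independent Brownian plane; see Appendix~\ref{app:def}. The Brownian plane with minbus is
\[
\bS=\bmap\vee\bP.
\]

\begin{thm}\label{thm:main}
Suppose that $r(n)\to\infty$ and $r(n)=o(n)$. Let $Q_n\in_u\cQ_{n,r(n)}$ and $k_n=(40\,r(n)/21)^{1/4}$. Then, for the local GHP topology,
\[
\left(Q_n,\ \frac{1}{k_n}\, d_{Q_n},\ \rho_{Q_n},\ \frac{8}{9k_n^4}\,\mu_{L(Q_n)}+\frac{1}{|v(R^+(Q_n))|}\,\mu_{R^+(Q_n)}\right)\convdist\bS.
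\]
\end{thm}

\begin{thm}\label{thm:block}
Theorem~\ref{thm:main} remains true if $\mu_{R^+(Q_n)}/|v(R^+(Q_n))|$ is replaced by $\mu_{R(Q_n)}/r(n)$.
\end{thm}

When $r(n)>(\ln n)^{25}$, these are Theorems 1.1 and 1.2 of \cite{W}. From now on $r=r(n)$, $k_n$ and $Q_n$ are as in Theorem~\ref{thm:main}, and $n$ is large.

\subsection{Proof Outline}

Choose a uniform vertex of $Q_n$ outside the root block, and remove the pendant submap that contains it. The law of the remaining pendant submaps is an explicit tilt of a product law. A short induction shows that events which are unlikely under the product law stay unlikely under the tilt (Proposition~\ref{prop:free}). We may therefore treat the remaining submaps as $2r-2$ independent, identically distributed decorations of the edges of the block.

The mass of a decoration is integrable, and so is the fourth power of its diameter. Hence the decorations have total mass $o(n)$, and the removed submap is $L(Q_n)$. Hence also their diameters are all $o(r^{1/4})$, and their mass is spread evenly over the edges of the block. To pass from edges to vertices, we use that the edges of any quadrangulation can be assigned to nearby vertices so that all but two vertices receive exactly two edges (Lemma~\ref{lem:two}). The same fact deals with the base point $\rho_{Q_n}$, which is degree-biased and not uniform. Thus $R^+(Q_n)$ converges to $\bmap$, and it remains to glue on $L(Q_n)$.

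We use the following published results, all of which are also used in \cite{W}. No result of \cite{W} is assumed.
\begin{enumerate}
\item[(a)] Tutte's enumeration and block decomposition, recalled in Section~\ref{sec:mark}.
\item[(b)] Give $G\in_u\cR_\ell$ its uniform probability measure on vertices, and multiply distances by $(21/(40\ell))^{1/4}$. As $\ell\to\infty$, it converges in distribution to the Brownian map for the unpointed GHP topology \cite[Theorem 1.1]{ABW}. The same holds for $G\in_u\cQ_\ell$ with the factor $(9/(8\ell))^{1/4}$; see \cite{LG,Mi}, and \cite[Theorem 1.2]{ABW} for the measured statement.
\item[(c)] For $G\in_u\cQ_{j+1}$ we have $\E{\diam(G)^4}\le Cj$, with $C$ independent of $j\ge1$. Indeed, Chassaing and Schaeffer \cite{CS} proved that the radius divided by $j^{1/4}$ converges with all its moments.
\item[(d)] The two couplings of Curien and Le Gall \cite{CLG} stated in Appendix~\ref{app:plane}, and the basic properties of the Brownian map stated in Appendix~\ref{app:def}.
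\end{enumerate}

The division into a convergence for $R^+(Q_n)$, a convergence for $L(Q_n)$ and a gluing step is Wen's, and Section~\ref{sec:proofs} and Appendix~\ref{app:plane} follow her approach. The simplification is in Sections~\ref{sec:mark} and~\ref{sec:small}. We need no stable limit law and no Chernoff or Hoeffding inequality. Nor do we need bounds on the number of pendant submaps, the size of the second largest one, the maximal degree, or the edge multiplicities.

Several ideas in those two sections have precedents. Proposition~\ref{prop:free} is a one-sided form of the one-big-jump principle; see Armend\'ariz and Loulakis \cite{AL} and Janson \cite[Theorem 19.34]{J}. Estimates like Lemma~\ref{lem:local} are classical \cite{DDS}. We prove ours from a size-biasing identity of the kind that underlies Panjer's recursion \cite{P}. Comparisons between a map and its core, including comparisons of their measures, appear in \cite{ABW,FS,St}. In particular, Stufler \cite{St} also approximates the attached submaps by independent Boltzmann maps. Lemma~\ref{lem:two} comes from von Staudt's proof of Euler's formula by dual spanning trees.

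\subsection{Organization of the Paper}

Section~\ref{sec:mark} proves the comparison with the product law. Section~\ref{sec:small} deduces the convergence of $R^+(Q_n)$, and Section~\ref{sec:proofs} proves the two theorems. Appendix~\ref{app:def} collects what we need about the limit spaces. Appendix~\ref{app:plane} adds the measure to the convergence theorem of \cite{CLG}.

\section{Condensation by Marking a Pendant Submap}\label{sec:mark}

This section describes $Q_n$ as seen from one marked pendant submap. Write $m=n-r$ and $s=2r-3$, so that $s=o(m)$.

A \emph{piece} is a pair $\pi=(M,b)$, where $M$ is a rooted quadrangulation and $b\in\{0,1\}$. Its \emph{mass} is $|\pi|=|v(M)|-1\ge1$. A \emph{string} is a finite, possibly empty, sequence of pieces. The mass $|\gamma|$ of a string, or of a tuple of strings, is the sum of the masses of its pieces.

For each $R\in\cR_r$, list the edges as $e_1,\dots,e_{s-1}$, and let $e_s$ be the root edge again, so that the root edge is listed once for each of its sides. Tutte's decomposition, in the form of \cite[Proposition 1.7]{ABW}, is a bijection between $\cQ_{n,r}$ and the pairs consisting of a root block $R\in\cR_r$ and an $s$-tuple of strings of mass $m$. Each piece $(M,b)$ of the $i$th string adds a parallel copy of $e_i$, and with it a face of degree $2$. The map $M$ is placed in this face, with its root edge doubled unless $M$ is a single edge. Its root vertex is identified with the endpoint of $e_i$ selected by $b$. These maps are the pendant submaps. Parallel edges do not change distances between vertices, and we ignore them.

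Give each piece the weight $12^{-|\pi|}$. By Tutte's formula \cite{T} for $|\cQ_{j+1}|$, the pieces of mass $j$ have total weight
\[
w_j=2\,|\cQ_{j+1}|\,12^{-j}=\frac{1}{3j(j+1)}\binom{2j-2}{j-1}4^{-(j-1)}.
\]
Thus $w_j=\Theta(j^{-5/2})$, and $w=\sum_{j\ge1}w_j\le\sum_{j\ge1}\frac1{3j(j+1)}<1$. A \emph{free string} is a random string that equals $\gamma$ with probability $(1-w)12^{-|\gamma|}$. It consists of a geometric number of independent pieces, each uniform given its mass. Let $S_k$ be the total mass of $k$ independent free strings. Set $h(j)=jw_j/(1-w)$ for $j\ge1$, and $h(j)=0$ for $j\le0$. There are constants $c_1,c_2>0$ such that
\begin{equation}\label{eq:h}
c_1j^{-3/2}\le h(j)\le c_2j^{-3/2}\quad(j\ge1),\qquad\text{and}\qquad \nu:=\E{S_1}=\sum_{j\ge1}h(j)<\infty.
\end{equation}

Now let $R_n=R(Q_n)$, and mark the piece $(M,b)$ that contains a uniform vertex of $v(Q_n)\setminus v(R_n)$. Say it lies in the $I$th string. Remove it, keep the pieces before it as the $I$th string, and let the pieces after it form a new, $(s+1)$th string. Call the resulting tuple $\Gamma=(\Gamma_1,\dots,\Gamma_{s+1})$. For comparison, let $\Gamma^\circ$ be a tuple of $s+1$ independent free strings.

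\begin{prop}\label{prop:free}
The variables $R_n$, $I$ and $(M,b,\Gamma)$ are independent, and the first two are uniform on $\cR_r$ and $\{1,\dots,s\}$. Given $(R_n,I,b,\Gamma)$, the map $M$ is uniform on $\cQ_{m-|\Gamma|+1}$. Moreover, there is a constant $C$ such that, for all large $n$ and every set $E$ of $(s+1)$-tuples of strings,
\begin{equation}\label{eq:transfer}
\p{\Gamma\in E}\le C\left(\p{\Gamma^\circ\in E}+\frac rn\right).
\end{equation}
\end{prop}

Before the proof we record a first application. Since $\E{|\Gamma^\circ|}=\nu(s+1)=o(m)$, Markov's inequality and \eqref{eq:transfer} give the following.

\begin{cor}\label{cor:giant}
With probability tending to $1$ we have $|\Gamma|<m/2$, and in that case the marked piece is $L(Q_n)$.
\end{cor}

The proof of Proposition~\ref{prop:free} needs one estimate.

\begin{lem}\label{lem:local}
There are constants $a,A>0$ such that $\p{S_k=\ell}\le Ak(\ell-ak)^{-5/2}$ for all $k,\ell\in\N$ with $\ell>ak$.
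\end{lem}

\begin{proof}
The generating function of $S_k$ is $(1-w)^k(1-\sum_jw_jz^j)^{-k}$. Differentiating it gives
\begin{equation}\label{eq:rec}
\p{S_k=\ell}=\frac k\ell\sum_{j\ge1}h(j)\,\p{S_{k+1}=\ell-j}.
\end{equation}
Take $a=24\nu$ and $A=\max\{(4a)^{5/2},16c_2\}$. We use induction on $\ell$, for all $k$ at once. Put $x=\ell-ak$. If $x\le4a$, the claimed bound is at least $1$, so assume that $x>4a$.

For $j\le x/4$ we have $\ell-j-a(k+1)\ge x/2$, so by induction $\p{S_{k+1}=\ell-j}\le A(k+1)(x/2)^{-5/2}\le12Akx^{-5/2}$. For $j>x/4$ we have $h(j)\le8c_2x^{-3/2}$, and the probabilities in \eqref{eq:rec} sum to at most $1$. Since $\ell\ge ak$ and $\ell\ge x$, it follows that
\[
\p{S_k=\ell}\le\frac k\ell\left(12\nu Akx^{-5/2}+8c_2x^{-3/2}\right)\le\left(\frac{12\nu A}{a}+8c_2\right)kx^{-5/2}\le Akx^{-5/2}.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:free}}]
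The removal of the marked piece is reversible. So the possible values of $(R_n,I,(M,b),\Gamma)$ are all the quadruples $(R,i,\pi,\gamma)$ with $R\in\cR_r$, $1\le i\le s$ and $|\pi|+|\gamma|=m$, and each has probability $|\pi|/(m|\cQ_{n,r}|)$. This proves the assertions on independence and uniformity.

There are $12^jw_j$ pieces of mass $j$. Summing over $\pi$, we see that $\p{\Gamma=\gamma}$ is proportional to $h(m-|\gamma|)12^{-|\gamma|}$. That is,
\[
\p{\Gamma\in E}=\frac{\E{h(m-|\Gamma^\circ|)\,\mathbf 1_{\{\Gamma^\circ\in E\}}}}{\E{h(m-|\Gamma^\circ|)}}.
\]
By \eqref{eq:h} and Markov's inequality, the denominator is at least $c_1m^{-3/2}\,\p{S_{s+1}<m}\ge c_1m^{-3/2}/2$ for large $n$. Splitting according to whether $|\Gamma^\circ|\le m/2$, we bound the numerator by
\[
c_2(m/2)^{-3/2}\,\p{\Gamma^\circ\in E}+\nu\max_{\ell>m/2}\p{S_{s+1}=\ell}.
\]
For large $n$ we have $a(s+1)\le m/4$, so by Lemma~\ref{lem:local} the maximum is at most $A(s+1)(m/4)^{-5/2}$. As $(s+1)/m=O(r/n)$, this proves \eqref{eq:transfer}.
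\end{proof}

\section{Negligibility of the Unmarked Submaps}\label{sec:small}

In this section we show that $Q_n$ without its marked piece converges to the Brownian map. Let $\rho_n$ be the vertex at which the marked piece is attached, and let $R_n^+$ be obtained from $Q_n$ by deleting the other vertices of that piece. By Corollary~\ref{cor:giant}, these equal $\rho_{Q_n}$ and $R^+(Q_n)$ with probability tending to $1$. Since pieces are attached at cut vertices, the inclusions $R_n\subset R_n^+\subset Q_n$ are isometric.

\begin{prop}\label{prop:small}
Let $\theta_n$ be either $\mu_{R_n^+}/|v(R_n^+)|$ or $\mu_{R_n}/r$. Then, for the pointed GHP topology,
\[
\widehat\bR_n^+:=\left(R_n^+,\ k_n^{-1}d_{Q_n},\ \rho_n,\ \theta_n\right)\convdist\bmap.
\]
\end{prop}

We begin with the deterministic link between edges and vertices.

\begin{lem}\label{lem:two}
For every quadrangulation $G$ with at least three vertices, there is a function $\phi:e(G)\to v(G)$ with the following properties. Two vertices have no preimage, every other vertex has exactly two, and both endpoints of each edge $e$ are within distance $2$ of $\phi(e)$.
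\end{lem}

\begin{proof}
Colour the vertices properly in black and white, and draw both diagonals in every face. The black diagonals and the white diagonals form two dual planar maps. Take a spanning tree of the black map. The white diagonals that do not cross it form a spanning tree of the white map, and each face of $G$ contains exactly one edge of the two trees. Root both trees, and send each face to the endpoint of its tree edge that is farther from the root. This matches the faces of $G$ bijectively with the vertices other than the two roots, each face with a vertex on its boundary.

Now orient each edge $e$ of $G$ from black to white, and let $\phi(e)$ be the vertex matched with the face on its left. Each face lies on the left of exactly two edges, and any two vertices of a face are within distance $2$.
\end{proof}

\begin{cor}\label{cor:point}
Both convergences in {\rm(b)} hold for the pointed GHP topology, with limit $\bmap$, if $G$ is based at an endpoint of a uniform edge. The endpoint may be chosen by any rule.
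\end{cor}

\begin{proof}
If $e$ is a uniform edge, then $\phi(e)$ can be coupled to agree with a uniform vertex with probability $1-2/\ell$. So it is enough to treat $G$ based at a uniform vertex. By Skorokhod's representation theorem, we may assume that the convergence in (b) is almost sure. By Strassen's theorem, samples from two probability measures at Prokhorov distance less than $\veps$ can be coupled to lie within distance $\veps$ with probability at least $1-\veps$. Taking such samples as base points gives the claim.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:small}}]
\emph{The block.} The vertex $\rho_n$ is an endpoint of $e_I$. Given $R_n$ and the event $I\ne s$, whose probability tends to $1$, this edge is uniform. So Proposition~\ref{prop:free} and Corollary~\ref{cor:point} give
\begin{equation}\label{eq:block}
\left(R_n,\ k_n^{-1}d_{Q_n},\ \rho_n,\ \mu_{R_n}/r\right)\convdist\bmap.
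\end{equation}

\emph{Distances.} Let $\Delta(\gamma)$ be the largest diameter of a map in the tuple $\gamma$, or $0$ if there is none. Let $Y$ be the sum of the fourth powers of the diameters of the maps in one free string. By (c), $\E{Y}\le C\nu<\infty$, and so $t\,\p{Y>t}\to0$ as $t\to\infty$. Since $k_n^4=\Theta(s)$, for each $\veps>0$ we get
\[
\p{\Delta(\Gamma^\circ)>\veps k_n}\le(s+1)\,\p{Y>\veps^4k_n^4}\to0.
\]
By \eqref{eq:transfer}, $\Delta(\Gamma)/k_n\convp0$. Every vertex of $R_n^+$ is within distance $\Delta(\Gamma)$ of $R_n$, so \eqref{eq:block} proves the proposition for $\theta_n=\mu_{R_n}/r$.

\emph{Mass.} It remains to show that the Prokhorov distance between the two choices of $\theta_n$, for the metric $k_n^{-1}d_{Q_n}$, tends to $0$ in probability. Put $e_{s+1}=e_I$, so that for every $i\le s+1$ the pieces of $\Gamma_i$ are attached to endpoints of $e_i$. Let $\phi$ be given by Lemma~\ref{lem:two} for $R_n$, and move the mass of $\Gamma_i$ to $\phi(e_i)$. This moves no mass farther than $\Delta(\Gamma)+2$, and it turns $\mu_{R_n^+}$ into
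\[
\mu_n'=\mu_{R_n}+\sum_{i=1}^{s+1}|\Gamma_i|\,\delta_{\phi(e_i)}.
\]
It therefore suffices to compare $\mu_n'/|v(R_n^+)|$ with $\mu_{R_n}/r$.

Let $V\subset v(R_n)$ be determined by $R_n$, and let $J=\{i\le s+1:\phi(e_i)\in V\}$. Then $J$ is independent of $\Gamma$, and $|J|$ differs from $2|V|$ by at most $4$. The law of large numbers in $L^1$ gives $\max_{k\le s+1}\E{|S_k-\nu k|}=o(r)$. Conditioning on $J$, and applying \eqref{eq:transfer} and Markov's inequality, we obtain
\[
\p{\Big|\sum_{i\in J}|\Gamma_i|-\nu|J|\Big|>\veps r}\le C\left(\frac{\max_{k\le s+1}\E{|S_k-\nu k|}}{\veps r}+\frac rn\right)\to0.
\]
Hence $(\mu_n'(V)-(1+2\nu)|V|)/r\convp0$. The case $V=v(R_n)$ gives $|v(R_n^+)|/r\convp1+2\nu$, and so
\begin{equation}\label{eq:cell}
\frac{\mu_n'(V)}{|v(R_n^+)|}-\frac{|V|}{r}\convp0.
\end{equation}

Fix $\veps>0$. The limit in \eqref{eq:block} is compact. So there is a $K$ such that, for large $n$ and with probability at least $1-\veps$, the set $v(R_n)$ can be partitioned into $K$ possibly empty sets of diameter at most $\veps k_n$. Choose the partition as a function of $R_n$. The Prokhorov distance between two measures on $R_n$ is then at most $\veps$ plus the sum of their discrepancies on these $K$ sets. For our two measures that sum tends to $0$ in probability, by \eqref{eq:cell}. As $\veps$ is arbitrary, the proof is complete.
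\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

The last ingredient is the continuity of gluing, as in \cite[Lemma 7.1]{W}.

\begin{lem}\label{lem:glue}
For all spaces $\bX,\bX',\bY,\bY'$,
\[
\dlghp(\bX\vee\bY,\bX'\vee\bY')\le\dlghp(\bX,\bX')+\dlghp(\bY,\bY').
\]
\end{lem}

\begin{proof}
Since $\bB_t(\bX\vee\bY)=\bB_t(\bX)\vee\bB_t(\bY)$, it suffices to prove the inequality for compact spaces and $\dghp$. Embed $\bX,\bX'$ in $Z_1$ so that the three distances defining $\dghp$ are less than $\veps_1$. Embed $\bY,\bY'$ in $Z_2$ likewise, with $\veps_2$. Give $Z_1\times Z_2$ the sum of the two metrics. If $x$ and $y$ are the base points of $\bX$ and $\bY$, then $(X\times\{y\})\cup(\{x\}\times Y)$ is an isometric copy of $\bX\vee\bY$. Embed $\bX'\vee\bY'$ in the same way. For these embeddings, all three distances are at most $\veps_1+\veps_2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:block}}]
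Let $\widehat\bL_n$ be the marked map $M$, based at its root vertex, with metric $k_n^{-1}d_M$ and measure $\frac8{9k_n^4}\mu_M$. By Corollary~\ref{cor:giant}, with probability tending to $1$ the space in either theorem is $\widehat\bR_n^+\vee\widehat\bL_n$, for the corresponding choice of $\theta_n$. By Proposition~\ref{prop:small} and Lemma~\ref{lem:ball}, $\widehat\bR_n^+\convdist\bmap$ for the local GHP topology.

The space $\widehat\bR_n^+$ is determined by $(R_n,I,b,\Gamma)$. Given these variables, $M$ is uniform on $\cQ_\ell$ with $\ell=m-|\Gamma|+1$, and $\ell\ge m/2$ with probability tending to $1$. Since $k_n^4=o(m)$, Proposition~\ref{prop:plane} applies to every sequence of sizes $\ell_n\ge m/2$, and so its conclusion holds uniformly over such sizes. Thus, for every bounded continuous function $F$,
\[
\E{F(\widehat\bL_n)\ \big|\ R_n,I,b,\Gamma}\convp\E{F(\bP)}.
\]
It follows that $(\widehat\bR_n^+,\widehat\bL_n)\convdist(\bmap,\bP)$, with $\bmap$ and $\bP$ independent. Lemma~\ref{lem:glue} and the continuous mapping theorem give $\widehat\bR_n^+\vee\widehat\bL_n\convdist\bS$.
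\end{proof}

\appendix

\section{The Brownian Map and the Brownian Plane}\label{app:def}

We recall the constructions, with the normalization of \cite{CLG,W}. For the Brownian map of volume $\lambda^4$, time runs over the circle $\R/\lambda^4\mathbb Z$, and $X$ is a Brownian excursion of duration $\lambda^4$. For the Brownian plane, time runs over $\R$, and $(X_u)_{u\ge0}$ and $(X_{-u})_{u\ge0}$ are independent three-dimensional Bessel processes started at $0$.

For times $u,v$, let $m_X(u,v)$ be the infimum of $X$ over the arc between $u$ and $v$ that does not pass through $0$. For the plane, this arc passes through infinity if $uv<0$. Given $X$, let $Z$ be the continuous centred Gaussian process with covariance $m_X$. Let $D$ be the largest pseudo-metric on times that vanishes when $X_u=X_v=m_X(u,v)$, and that satisfies $D(u,v)\le Z_u+Z_v-2\min_JZ$ for every compact arc $J$ of times with endpoints $u$ and $v$. Take the quotient by $\{D=0\}$, base it at the class of $0$, and equip it with the image of Lebesgue measure.

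We denote the resulting spaces by $\lambda\cdot\bmap$ and $\bP$, and the projections by $p_\lambda$ and $p_\infty$. By scaling, $\lambda\cdot\bmap$ has the law of $\bmap=1\cdot\bmap$ with distances multiplied by $\lambda$ and masses by $\lambda^4$.

The Brownian map is a compact geodesic space. Let $U$ be a uniform time in $[0,1]$, independent of $(X,Z)$. The law of $\bmap$ does not change if its base point is moved to $p_1(U)$, by the re-rooting invariance of $(X,Z)$ \cite[Theorem 2.3]{LGW}. This justifies the description of $\bmap$ in the introduction. Moreover, $D(0,U)$ has the law of $Z_U-\min Z$ \cite[Corollary 7.3]{LG}.

\begin{lem}\label{lem:ball}
Suppose that based, measured finite graphs, with edge lengths tending to $0$, converge in distribution to $\lambda\cdot\bmap$ for the pointed GHP topology. Then they also converge for the local GHP topology.
\end{lem}

\begin{proof}
Let $U'$ be an independent copy of $U$. Given $(X,U,U')$, the difference $Z_U-Z_{U'}$ is almost surely a non-degenerate Gaussian variable. So the conditional law of $Z_U$ given $Z$ almost surely has no atoms, and hence the law of $D(0,U)$ has none. Therefore, almost surely, no sphere of integer radius about the base point of $\lambda\cdot\bmap$ has positive mass.

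By Skorokhod's representation theorem, we may assume that the convergence is almost sure. Fill in the edges, so that all spaces are geodesic. Let $\mu$ be the measure of the limit and $B_t$ its balls. Suppose that a graph and the limit are embedded so that the three distances defining $\dghp$ are less than $\veps<1/2$. Two points within distance $\veps$, one in each space, have distances to their base points that differ by at most $2\veps$. Moving along geodesics to the base points, we see that the two balls of radius $t$ are at Hausdorff distance at most $3\veps$. We also see that the restrictions of the measures to these balls are at Prokhorov distance at most $\veps+\mu(B_{t+2\veps}\setminus B_{t-2\veps})$. For each $t\in\N$, both bounds tend to $0$ with $\veps$.
\end{proof}

\section{Convergence to the Brownian Plane with Its Measure}\label{app:plane}

The convergence in \cite[Theorem 2]{CLG} is stated without measures. As Wen observed \cite[Appendix B]{W}, the couplings used to prove it preserve them. We include the argument. For $G\in_u\cQ_\ell$ with root vertex $o$, write $\bU_{\ell,k}=(G,\ k^{-1}d_G,\ o,\ \frac8{9k^4}\mu_G)$.

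\begin{prop}\label{prop:plane}
If $k_n\to\infty$ and $\ell_n/k_n^4\to\infty$, then $\bU_{\ell_n,k_n}\convdist\bP$ for the local GHP topology.
\end{prop}

Fix $\veps>0$ and $T\in\N$. The two couplings of Curien and Le Gall are as follows.
\begin{enumerate}
\item[(C1)] There is an $\alpha>0$ such that, for all large $\ell'$ and all $\ell>\ell'$, uniform elements of $\cQ_\ell$ and $\cQ_{\ell'}$ can be coupled so that, with probability at least $1-\veps$, the faces having a vertex within distance $\alpha(\ell')^{1/4}$ of the root vertex form the same rooted map in both \cite[Proposition 9]{CLG}.
\item[(C2)] Represent the times of $\lambda\cdot\bmap$ in $[-\lambda^4/2,\lambda^4/2)$. For all large $\lambda$, the spaces $\lambda\cdot\bmap$ and $\bP$ can be coupled so that, with probability at least $1-\veps$, their balls of radius $T$ have the same preimage under $p_\lambda$ and $p_\infty$, and $p_\lambda(u)\mapsto p_\infty(u)$ is an isometry between these balls. This is \cite[Proposition 4]{CLG}, with the isometry constructed in its proof.
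\end{enumerate}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:plane}}]
Choose $\lambda\ge2T/\alpha$ large enough for (C2), and put $\ell_n'=\lceil9\lambda^4k_n^4/8\rceil$. Then $\ell_n'<\ell_n$ for large $n$, and $\alpha(\ell_n')^{1/4}\ge2Tk_n$. A geodesic between two vertices within distance $Tk_n$ of the root vertex stays within distance $2Tk_n$ of it. So on the event in (C1) we have $\bB_T(\bU_{\ell_n,k_n})=\bB_T(\bU_{\ell_n',k_n})$, counting measures included. On the event in (C2) we have $\bB_T(\lambda\cdot\bmap)=\bB_T(\bP)$, measures included, because both measures are images of Lebesgue measure on the same set of times.

Re-rooting a uniform quadrangulation at a uniform oriented edge preserves its law, so Corollary~\ref{cor:point} applies with the root vertex as base point. We have $k_n^{-1}\sim\lambda(9/(8\ell_n'))^{1/4}$ and $8/(9k_n^4)\sim\lambda^4/\ell_n'$. Hence $\bU_{\ell_n',k_n}\convdist\lambda\cdot\bmap$ for the pointed GHP topology, and by Lemma~\ref{lem:ball} for the local one.

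Two spaces with the same ball of radius $T$ are within $2^{-T}$ for $\dlghp$. So for every function $F$ that takes values in $[0,1]$ and is $1$-Lipschitz for $\dlghp$,
\[
\limsup_{n\to\infty}\big|\E{F(\bU_{\ell_n,k_n})}-\E{F(\bP)}\big|\le2\,(\veps+2^{-T}).
\]
Letting $\veps\to0$ and $T\to\infty$ proves the proposition.
\end{proof}

\end{document}
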